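\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\C{\mathsf C}
\def\Ga{\mathbb G_a}
\def\St{\mathrm{St}}
\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\id{\operatorname{id}}
\def\la{\lambda}
\def\al{\alpha}
\def\eps{\varepsilon}

\begin{document}

\title{The growth of decomposition numbers for three-row partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the largest decomposition number of the symmetric group $\Sigma_n$ in characteristic $p$ indexed by partitions with at most three rows is $n^{\Theta(\log_p n)}$, uniformly in $p$. Thus these numbers outgrow every polynomial, but they do not grow exponentially, as the billiards conjecture originally predicted. It follows that they can be computed in quasi-polynomial time.
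\end{abstract}
\maketitle

\section{Introduction}

The decomposition numbers $[S^\mu:D^\la]$ of the symmetric group $\Sigma_n$ in characteristic $p$ are the main unknown quantities in its representation theory. The problem of finding them splits into two parts. Ariki's theorem \cite{Ar}, and its graded refinement by Brundan and Kleshchev \cite{BK}, use the canonical basis to compute the analogous numbers for the Iwahori--Hecke algebra at a complex $p$th root of unity. The passage from there to characteristic $p$ is recorded by the adjustment matrix \cite[\S5.6]{BK}, which the canonical basis does not determine. Williamson's counterexamples to James' conjecture \cite{W} showed that this second part is much less tame than had been hoped; see also \cite{Sp}.

To describe what is known in more detail, let us bound the number of rows. For two rows, James found all the decomposition numbers, and each is $0$ or $1$ \cite{Ja}. Three rows is the first unsolved case. It amounts to finding the characters of the indecomposable tilting modules $T(\la)$ for $GL_3$ \cite{D,E}, which are known explicitly only in a limited range; see e.g.\ \cite{JG}. Riche and Williamson \cite{RW} express these characters through $p$-Kazhdan--Lusztig polynomials, but this gives no estimate of their size beyond the obvious exponential one.

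On the basis of computer calculations, Lusztig and Williamson \cite{LW} conjectured that the ``second generation'' of these characters is governed by billiards in alcoves. They observed that their conjecture implies exponential growth of decomposition numbers. Longer calculations of L.~T.~Jensen \cite{JL} later showed that the conjecture needs a correction. When the rank is allowed to grow, exponential growth is now known even for the leading coefficients of ordinary Kazhdan--Lusztig polynomials \cite{GLTV}. For three rows, however, we know of no earlier proof of either a subexponential upper bound or a superpolynomial lower bound.

In this article we prove both. Let $d_p(n)$ be the maximum of $[S^\mu:D^\la]$ over partitions $\la,\mu$ of $n$ with at most three rows, $\la$ being $p$-regular. Our main result (Theorem~\ref{main}) is that there is an absolute constant $c$ such that
\[
n^{\frac12\ell-c\log\ell}\;\le\; d_p(n)\;\le\; n^{c\ell},
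\qquad\text{where }\ell:=\log_p n,
\]
for every prime $p$ and every $n\ge p^2$. In particular, exponential growth occurs neither for fixed $p$ nor in any range $n\le p^k$, where the numbers are bounded by a polynomial in $p$. The same estimates hold for the three-row part of the adjustment matrix. The upper bound also gives an algorithm that finds all three-row decomposition numbers, and the dimensions of the corresponding irreducible modules, in time $n^{O(\ell)}$. We do not obtain a closed character formula, and we do not prove an upper bound for four or more rows.

The difficulty lies with highest weights close to a wall of the dominant chamber, where Donkin's tensor product formula does not apply. We construct complexes $Z(y)$ of polynomial size that agree with these tilting modules up to shift and up to modules projective over the Frobenius kernel. They carry a periodicity operator of degree two. This operator lets us trap the projective error inside another complex of polynomial size, to which Donkin's formula does apply. The result is a recursion that divides the highest weight by $p$ at a polynomial cost. The same operator shows that tilting multiplicities dominate the cohomology of the additive group, which gives the lower bound.

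The construction was suggested by the description of tilting modules through coherent sheaves due to Achar, Hardesty and Riche \cite{AR,AH}. In that picture the $Z(y)$ come from line bundles on a resolution of the minimal nilpotent orbit closure. Our proofs do not use that theory, and they work for all primes. The wall-crossing argument in \S\ref{scross} is a small instance of the complexes of Chuang and Rouquier \cite{CR}. The role of partitions into powers of $p$ is familiar from the cohomology of $SL_2$; see \cite{EHP}.

The rest of the article is arranged as follows. Section 2 reviews tilting modules and sets up a measure of the size of a complex. In section 3 we construct the complexes $Z(y)$. Sections 4 and 5 prove the upper and lower bounds for tilting modules, and section 6 deduces the results about symmetric groups.

\section{Review of tilting modules}

Fix an algebraically closed field $F$ of characteristic $p>0$ and let $G:=GL_3(F)$. Modules are rational and finite dimensional, and our general reference is \cite{J}. The constants hidden in $O(\cdot)$ never depend on $p$. They are absolute, except that a constant in the conclusion of a statement may depend on one in its hypothesis.

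\subsection{Weights and residues}
Let $B$ be the lower triangular Borel subgroup, $U$ its unipotent radical and $V$ the natural module. Weights are elements of $\Z^3$, with standard basis $\eps_1,\eps_2,\eps_3$. Set
\[
\al:=\eps_1-\eps_2,\quad \beta:=\eps_2-\eps_3,\quad \theta:=\al+\beta,\quad \rho:=(2,1,0).
\]
The \emph{norm} of a weight is $\|\la\|:=\max_{i,j}(\la_i-\la_j)$. On dominant weights it is additive, and $\mu<\la$ implies $\|\mu\|<\|\la\|$. We write $L(\la),\Delta(\la),\nabla(\la),T(\la)$ for the irreducible, Weyl, induced and indecomposable tilting modules, and $M^{[1]}$ for the Frobenius twist of $M$. The Frobenius kernels of $G$ and $B$ are $G_1$ and $B_1$. There is an automorphism $\sigma$ of $G$ that preserves $B$ and norms and interchanges $\al$ and $\beta$.

Let $\D$ be the bounded derived category of $G$-modules. For $X\in\D$, let $\dim X$ be the total dimension of its cohomology and $\|X\|$ the largest norm of a weight of its cohomology. For a $B$-module $M$, put $M(\la):=M\otimes F_\la$. Let $R$ denote derived induction from $B$ to $G$, and abbreviate $R(F_\la)$ to $R(\la)$. We use the tensor identity $R(X\otimes M)\cong X\otimes R(M)$ freely.

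The \emph{residue} of $\la$ is the multiset of entries of $\la+\rho$ modulo $p$. By the linkage principle, $\D$ is a direct sum of subcategories indexed by residues. The strong linkage principle \cite[II.6.13]{J} shows that $R(\la)$ has the residue of $\la$ and that, if it is non-zero,
\begin{equation}\label{link}
\|R(\la)\|\le\|\la+\rho\|-2.
\end{equation}
Since $G/B$ is a divisor of bidegree $(1,1)$ in $\mathbb P^2\times\mathbb P^2$, we also have $\dim R(\la)\le(\|\la\|+2)^{O(1)}$.

\subsection{Deep and shallow modules}
Call a dominant weight $\mu$ \emph{deep} if $\mu-(p-1)\rho$ is dominant, and \emph{shallow} otherwise. A tilting module is deep (resp.\ shallow) if the highest weights of all its indecomposable summands are. The module $T(\mu)$ is deep if and only if it is projective over $G_1$ \cite[II.E.8]{J}. So deep tilting modules are closed under duals and under tensoring with tilting modules. Each of them is a summand of $\St\otimes T$ for some tilting module $T$, where $\St:=L((p-1)\rho)$.

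For $\la$ restricted and $\nu$ dominant, Donkin's formula states that
\begin{equation}\label{donkin}
T((p-1)\rho+\la+p\nu)\cong Q(\la)\otimes T(\nu)^{[1]},\qquad Q(\la):=T((p-1)\rho+\la).
\end{equation}
It holds whenever $Q(\la)$ is indecomposable over $G_1$ \cite[II.E.9]{J}, and for $GL_3$ this is so for all primes \cite{BNPS}. We also need the Andersen--Haboush formula \cite[II.3.19]{J}:
\begin{equation}\label{ah}
H^i(R((p-1)\rho+p\nu))\cong\St\otimes H^i(R(\nu))^{[1]}\qquad(\nu\in\Z^3).
\end{equation}

\subsection{Minimal complexes}
The category $\D$ is equivalent to the bounded homotopy category of tilting modules. Each $X\in\D$ is therefore represented by a \emph{minimal complex} $\C(X)$ of tilting modules, unique up to isomorphism, whose differentials lie in the radical of the category of tilting modules. It is a direct summand of every bounded complex of tilting modules representing $X$; see e.g.\ \cite{Gr}. Let $m^i_\mu(X)$ be the multiplicity of $T(\mu)$ in $\C(X)^i$. Each function $m^i_\mu$ is additive on direct sums and subadditive on distinguished triangles.

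We call $X$ \emph{deep} if all terms of $\C(X)$ are deep, and \emph{pure of degree $s$} if $\C(X)^i$ is deep for all $i\ne s$. Purity of degree $s$ is preserved by taking summands and by tensoring with tilting modules. If a morphism $X\to X'$ has a deep cone, then subadditivity gives $m^i_\mu(X)=m^i_\mu(X')$ for all $i$ and all shallow $\mu$.

For real numbers $n$ and $N\ge0$, define
\[
g_n(X):=\sum_i\sum_{\|\mu\|\le n}m^i_\mu(X)\dim T(\mu),\qquad
\Gamma(N,n):=\max_{\|\la\|\le N}g_n(L(\la)),
\]
and let $g:=g_\infty$. The maximum exists because $g_n$ is unchanged on tensoring with $\det$. We say that $X$ is \emph{built from} $X_1,\dots,X_r$ if it is a summand of an iterated extension of shifts of these objects, each used once. In that case $g_n(X)\le\sum_j g_n(X_j)$.

\begin{Lemma}\label{small}
Let $M$ be a $G$-module.
\begin{itemize}
\item[(1)] If $\|M\|\le N$, then $\C(M)$ lies in degrees $-N,\dots,N$ and its terms have norm at most $N$.
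\item[(2)] If $\|\la\|=O(p)$, then $\dim T(\la)\le p^{O(1)}$. If $\|M\|=O(p)$, then $g(M)\le p^{O(1)}\dim M$.
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume that $M=L(\la)$. It occurs once in $T(\la)$, and the other composition factors $L(\mu)$ have $\mu<\la$ and the same residue as $\la$. So $L(\la)$ is an iterated extension of $T(\la)$ and fewer than $\dim T(\la)$ objects $L(\mu)[\pm1]$. Induction on $\|\la\|$ gives (1).

Suppose $\|\la\|=O(p)$. Then $T(\la)$ is a summand of the tensor product of a power of $\det$ and $O(1)$ tilting modules $\Sym^aV$ or $\Sym^aV^*$ with $a<p$. This bounds its dimension. Only $O(1)$ dominant weights $\mu\le\la$ have the residue of $\la$, so the induction above has $O(1)$ steps. This proves (2).
\end{proof}

\subsection{Frobenius descent}
Throughout the article we write
\[
n^-:=(n-2p+2)/p.
\]

\begin{Lemma}\label{descent}
For $Y\in\D$ with $\|Y\|\le N$, the object $\St\otimes Y$ is deep, and
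\[
g_n(\St\otimes Y)\le p^{O(1)}\,\dim Y\cdot\Gamma(N/p,n^-).
\]
\end{Lemma}

\begin{proof}
The first assertion holds because $\St\otimes\C(Y)$ has deep terms. For the second, we may assume that $Y=L_0\otimes L_1^{[1]}$ with $L_0,L_1$ irreducible and $L_0$ restricted. By Lemma~\ref{small}, $L_0$ is built from tilting modules $T$ with $\|T\|\le\|L_0\|$, of total dimension $p^{O(1)}$.

By \eqref{donkin}, $\St\otimes T$ is a direct sum of modules $Q(\la)\otimes T(\nu)^{[1]}$. Taking a composition series of each $T(\nu)\otimes L_1$, we get a filtration of $\St\otimes T\otimes L_1^{[1]}$ with sections $Q(\la)\otimes L^{[1]}$, where $L$ is irreducible. Comparing norms shows that $\|L\|\le N/p$. The sum of the numbers $\dim Q(\la)$ over all sections is at most $p^3\dim T\dim L_1$.

Finally, $Q(\la)\otimes L^{[1]}$ is represented by $Q(\la)\otimes\C(L)^{[1]}$. By \eqref{donkin}, each summand $T(\nu)$ of $\C(L)$ contributes one indecomposable summand, of norm at least $2p-2+p\|\nu\|$. Hence $g_n(Q(\la)\otimes L^{[1]})\le\dim Q(\la)\cdot g_{n^-}(L)$.
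\end{proof}

\section{A periodic family of complexes}

\subsection{Some $B$-modules}
For $\gamma\in\{\al,\beta,\theta\}$, let $f_\gamma$ be the elementary matrix of weight $-\gamma$, and $U_\gamma\subset U$ the corresponding root subgroup. The $B$-module $A:=\St(-(p-1)\rho)$ has basis
\[
\{f_\al^af_\beta^bf_\theta^cv\mid 0\le a,b,c<p\},
\]
where $v$ has weight $0$. It is injective over $B_1$, with socle of weight $-2(p-1)\theta$. Since $U_\theta$ is central in $U$, the action of $f_\theta$ is a $B$-homomorphism $A(-\theta)\to A$. Let $M$ denote its cokernel.

For $\gamma\in\{\al,\beta\}$, let $M_\gamma:=F[f_\gamma]/(f_\gamma^p)$. This is a $B$-module generated in weight $0$, on which the other two root subgroups act trivially. All divided powers of order at least $p$ act on $M$ as zero, by considering weights, so $M\cong M_\al\otimes M_\beta$. We have exact sequences of $B$-modules
\begin{gather}
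0\to F_{-p\gamma}\to M_\gamma(-\gamma)\xrightarrow{f_\gamma}M_\gamma\to F\to0
\qquad(\gamma=\al,\beta),\label{seq1}\\
0\to M(-p\theta)\to A(-\theta)\xrightarrow{f_\theta}A\to M\to0.\label{seq2}
\end{gather}
Let $z:M\to M(-p\theta)[2]$ be the class of \eqref{seq2}. Composing $j$ twists of it gives $z^j:M\to M(-jp\theta)[2j]$.

\subsection{Nilpotence}
Recall the cohomology of the additive group \cite[I.4.27]{J}. For odd $p$, the ring $H^*(\Ga,F)$ is the tensor product of an exterior algebra on classes of degree $1$ and weights $1,p,p^2,\dots$ and a polynomial algebra on classes of degree $2$ and weights $p,p^2,\dots$. For $p=2$, it is a polynomial algebra on classes of degree $1$ and weights $1,2,4,\dots$.

\begin{Lemma}\label{nilp}
Let $K$ be a complex of deep tilting modules lying in $a$ consecutive degrees. Then $\id_K\otimes z^{9a}=0$ in the derived category of $B$-modules.
\end{Lemma}

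\begin{proof}
If $z^i$ and $z^j$ become zero on tensoring with the two ends of a distinguished triangle, then $z^{i+j}$ becomes zero on tensoring with the middle term. Each term of $K$ is a summand of some $\St\otimes T$. So it is enough to show that $\id_{\St}\otimes z^9=0$.

This morphism lies in $H^{18}(B,W(-9p\theta))$, where $W:=\operatorname{End}_F(\St\otimes M)$. As $W$ is injective over $B_1$, this group is $H^{18}(B/B_1,W^{B_1}(-9p\theta))$. The weights of $W$ are of the form $x\al+y\beta$ with $|x|,|y|\le3(p-1)$, and those of $W^{B_1}$ have $x$ and $y$ divisible by $p$. It therefore suffices to show that
\[
H^{18}(U,F)_{x\al+y\beta}=0\qquad\text{for }x,y\le11.
\]
We use the spectral sequence of the central subgroup $U_\theta$, whose $E_2$-page is $\bigotimes_\gamma H^*(U_\gamma,F)$.

For odd $p$, a monomial of weight $x\al+y\beta$ has degree at most $\frac23(x+y)+3<18$. For $p=2$, the $E_2$-page is a polynomial algebra on classes $a_r,b_r,c_r$ $(r\ge0)$ of degree $1$ and weights $2^r\al,2^r\beta,2^r\theta$, and $d_2c_r=a_rb_r$. The $a_rb_r$ form a regular sequence, so $E_3=F[a_r,b_r,c_r^2]/(a_rb_r)$. A non-zero monomial here omits $a_0$ or $b_0$. Its degree is thus at most $\max(x+\frac y2,\,y+\frac x2)<18$.
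\end{proof}

\subsection{Crossing the Steinberg block}\label{scross}
Let $P\supset B$ be the stabilizer of the line $F_{\eps_3}\subset V$, and let $E:=V/F_{\eps_3}$. For $u,v\in\Z$, put $\la:=(u+p,u,v)-\rho$, so that $\la_1-\la_2=p-1$. The $P$-module induced from $F_\la$ restricts to $B$ as $M_\al(\la)$. Define
\[
W(u,v):=R(\la)\cong R(M_\al(\la)),\qquad W'(u,v):=R(E(\la))\cong R(M_\al(\la)\otimes E).
\]
These objects have residues $\{u,u,v\}$ and $\{u,u+1,v\}$ respectively. Note that $W(u+1,v+1)\cong W(u,v)\otimes\det$.

\begin{Lemma}\label{cross}
If $u\equiv v\pmod p$, then $W(u,v)$ is deep. Otherwise it is pure of degree $-\lfloor(u-v)/p\rfloor$.
\end{Lemma}

\begin{proof}
The first statement follows from \eqref{ah}. The two-step $P$-filtrations of $V$ and $V^*$, together with $E^*\cong E(-\eps_1-\eps_2)$, give distinguished triangles
\begin{gather}
W(u,v+1)\to V\otimes W(u,v)\to W'(u,v)\to{},\label{t1}\\
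W'(u-1,v)\to V^*\otimes W(u,v)\to W(u,v-1)\to{}.\label{t2}
\end{gather}

Suppose that $u\not\equiv v$. Then the ends of each triangle have different residues, so both triangles split. Hence, if $W(u,v)$ is pure of degree $s$, so are $W(u,v\pm1)$, $W'(u,v)$ and $W'(u-1,v)$.

Suppose instead that $u\equiv v$, so that both middle terms are deep. If $W(u+1,v)$ is pure of degree $s$, then so is $W'(u,v)$ by the previous paragraph, and \eqref{t1} shows that $W(u,v+1)$ is pure of degree $s+1$. If $W(u-1,v)$ is pure of degree $s$, then so is $W'(u-1,v)$, and \eqref{t2} shows that $W(u,v-1)$ is pure of degree $s-1$.

The lemma now follows by upward and downward induction on $u-v$, starting from the tilting module $W(0,-1)=\Sym^{p-1}V\otimes\det^{-1}$.
\end{proof}

\subsection{The complexes $Z(y)$}
For $y\in\Z^3$, let $Z(y)$ be the component of residue $\{0,0,1\}$ of $R(M(py-2\eps_1))$. After adding $\rho$, the weights of $M(py-2\eps_1)$ are
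\begin{equation}\label{wts}
(py_1-a,\ py_2+1+a-b,\ py_3+b)\qquad(0\le a,b<p).
\end{equation}
Exactly three of these give the residue $\{0,0,1\}$, namely those with $(a,b)=(0,0)$, $(0,1)$ or $(p-1,0)$. In particular,
\[
\|Z(y)\|\le p\|y\|+2p,\qquad \dim Z(y)\le(p\|y\|+p)^{O(1)}.
\]
The class $z$ induces morphisms $z^j:Z(y)\to Z(y-j\theta)[2j]$.

\begin{Proposition}\label{Z}
Let $y\in\Z^3$, let $T$ be a tilting module, and set $X_i:=T\otimes Z(y-i\theta)[2i]$ for $i\in\Z$.
\begin{itemize}
\item[(1)] The cone of $z^j:X_i\to X_{i+j}$ is built from $2j$ objects $\St\otimes T\otimes R(\kappa)$ with $\|\kappa\|=O(p(\|y\|+|i|+j))$.
\item[(2)] Let $K$ be a complex of deep tilting modules lying in $a$ consecutive degrees, and let $j\ge9a$. Then $z^j\circ f=0$ for every $f:K\to X_0$, and $f\circ z^j=0$ for every $f:X_0\to K$.
\item[(3)] If $y_1=y_2+1$, then $Z(y)\cong W(py_2,py_3+1)$.
\item[(4)] The object $X_0$ is pure of degree $s(y):=2-y_1+y_3$, and $\C(X_0)$ has at most $\dim X_0$ shallow indecomposable summands.
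\end{itemize}
\end{Proposition}

\begin{proof}
Part (1) follows from \eqref{seq2} and the tensor identity. By Lemma~\ref{nilp} and the tensor identity, the morphism $K^*\otimes X_i\to K^*\otimes X_{i+j}$ induced by $z^j$ is zero for every $i$. This gives (2) by adjunction.

For (3), let $\la:=py-2\eps_1$. The module $M(\la)$ is filtered by the $M_\al(\la-b\beta)$ for $0\le b<p$. When $b=0$, we have $\la_1-\la_2=p-2$. So $M_\al(\la)$ is a $P$-module tensored with $F_{-\eps_1}$, and $R$ kills it. When $b=1$, applying $R$ gives $W(py_2,py_3+1)$. When $b\ge2$, no weight has residue $\{0,0,1\}$, by \eqref{wts}.

For purity in (4), we may take $T=F$. If $y_1=y_2+1$, then (3) and Lemma~\ref{cross} give the degree $1-y_2+y_3=s(y)$. The general case follows on translating $y$ by a multiple of $\theta$, because the cone of $z$ is deep and $s(y-\theta)=s(y)+2$.

To count summands, restrict to $F[f_\theta]/(f_\theta^p)$ and take Tate cohomology $\hat H^*$. For a module, each $\dim\hat H^i$ is the number of Jordan blocks of size less than $p$. Deep tilting modules are free. A shallow $T(\mu)$ is not free: its rank variety is a non-zero closed $G$-stable cone of nilpotent matrices \cite{FP}, and so contains $f_\theta$. By purity, the number of shallow summands is therefore at most $\dim\hat H^{s(y)}(X_0)\le\dim X_0$.
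\end{proof}

We write $T_y$ for the shallow part of the module $\C(Z(y))^{s(y)}$.

\section{The upper bound}

In the first three statements of this section, fix real numbers $n$ and $N$ with $N\ge\max(n,p)$. We call a quantity \emph{controlled} if it is at most
\[
N^{O(1)}\big(1+\Gamma(O(N),n^-)\big).
\]
By Lemma~\ref{descent}, $g_n(\St\otimes Y)$ is controlled whenever $\|Y\|=O(pN)$ and $\dim Y\le N^{O(1)}$.

\subsection{Trapping the deep summands}

\begin{Lemma}\label{trap}
Let $X:=T\otimes Z(y)$, where $T$ is tilting, $\|T\|=O(p)$, $\dim T\le p^{O(1)}$ and $\|y\|=O(N/p)$. Then the total dimension of the deep indecomposable summands of $\C(X)$ of norm at most $n$ is controlled.
\end{Lemma}

\begin{proof}
Put $\C:=\C(X)$ and $s:=s(y)$. Write $\C^s=T'\oplus Q$ with $T'$ shallow and $Q$ deep. By purity, the deep summands of $\C$ are exactly the summands of the terms of the subcomplex $K_+$ and the quotient complex $K_-$ given by
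\[
K_+:=(\C^{s+1}\to\C^{s+2}\to\cdots),\qquad K_-:=(\cdots\to\C^{s-1}\to Q).
\]
By Lemma~\ref{small}(1), these lie in $O(N)$ consecutive degrees. So Proposition~\ref{Z}(2) applies to both with some $j=O(N)$.

It follows that the inclusion $K_+\to X$ factors through $Y_+:=\operatorname{cone}(z^j:X_0\to X_j)[-1]$. Likewise, the projection $X\to K_-$ factors through $Y_-:=\operatorname{cone}(z^j:X_{-j}\to X_0)$.

A null-homotopic map between complexes with radical differentials is radical in every degree. Hence the composites
\[
K_+^i\to\C(Y_+)^i\to\C^i=K_+^i\quad(i>s),\qquad
K_-^i\subseteq\C^i\to\C(Y_-)^i\to K_-^i\quad(i\le s)
\]
differ from the identity by radical maps, and so are automorphisms. Thus $K_\pm^i$ is a summand of $\C(Y_\pm)^i$ for every $i$. The dimension in question is therefore at most $g_n(Y_+)+g_n(Y_-)$, which is controlled by Proposition~\ref{Z}(1).
\end{proof}

\subsection{Shallow tilting modules}
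For $k\ge1$, let $\delta_k:=(-1,-1,-pk)$. This is a shallow weight of norm $pk-1$.

\begin{Lemma}\label{shallow}
If $\mu$ is shallow and $\|\mu\|\le n$, then $\dim T(\mu)$ is controlled.
\end{Lemma}

\begin{proof}
Twisting by $\sigma$, we may assume that $\mu_1-\mu_2<p-1$. By Lemma~\ref{small}(2), we may also assume that $\mu_2-\mu_3\ge p-1$. Take $k$ maximal with $pk-1\le\mu_2-\mu_3$. Then $\mu-\delta_k$ is dominant of norm less than $2p$, and $T(\mu)$ is a summand of $T(\delta_k)\otimes T(\mu-\delta_k)$. So it is enough to control $\dim T(\delta_k)$.

Let $y:=(0,-k,0)$. The three weights in \eqref{wts} that contribute to $Z(y)$ are
\[
(0,1-pk,0),\qquad(0,-pk,1),\qquad(1-p,p-pk,0).
\]
The second is a permutation of $\delta_k+\rho$, and the other two have smaller norm. So the Euler characteristic of $Z(y)$ is $\pm\operatorname{ch}\nabla(\delta_k)$ plus terms of smaller norm. Hence $T(\delta_k)$ occurs in $\C(Z(y))$, and so it is a summand of $T_y$.

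By \eqref{link}, we also have $\|Z(y)\|\le pk-1\le n$. Thus every summand of $\C(Z(y))$ has norm at most $n$. Taking the alternating sum of dimensions in $\C(Z(y))$, we see that $\dim T_y$ is at most $\dim Z(y)$ plus the total dimension of the deep summands. Now apply Lemma~\ref{trap}.
\end{proof}

\subsection{The recursion}

\begin{Proposition}\label{rec}
The number $\Gamma(N,n)$ is controlled.
\end{Proposition}

\begin{proof}
We show that $g_n$ is controlled on successively larger families of objects. All weights in the proof have norm $O(N)$, and all values of $u-v$ are $O(N)$.

\emph{Step 1: $T\otimes W(u,v)$, for a module $T$ with $\|T\|=O(p)$ and $\dim T\le p^{O(1)}$.}
By Lemma~\ref{small}, we may assume that $T$ is tilting. Twisting by $\det$, we may assume that $u=0$. If $p\mid v$, use \eqref{ah} and Lemma~\ref{descent}.

Otherwise, write $v=pk+r$ with $0<r<p$. Applying the split triangle \eqref{t1} repeatedly shows that $W(0,v)$ is a summand of $V^{\otimes(r-1)}\otimes W(0,pk+1)$. In fact it is already a summand of $\Sym^{r-1}V\otimes W(0,pk+1)$. Indeed, the weight $\eta$ of $\Sym^{r-1}V$ contributes a section of residue $\{\eta_1,\eta_2,1+\eta_3\}$. This equals $\{0,0,r\}$ only for $\eta=(r-1)\eps_3$, which gives $W(0,v)$.

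Since $W(0,pk+1)\cong Z(1,0,k)$, we are reduced to objects $X$ as in Lemma~\ref{trap}. That lemma controls the deep contribution to $g_n(X)$. Proposition~\ref{Z}(4) and Lemma~\ref{shallow} control the shallow contribution.

\emph{Step 2: $R(M_\al(\la))$ with $p-1\le\la_1-\la_2\le3p$.}
Write $\la=\la'+a\eps_1$ with $\la'_1-\la'_2=p-1$. Inducing first from $B$ to $P$ gives
\[
R(M_\al(\la))\cong R(M_\al(\la')\otimes\Sym^aE).
\]
The exact sequence $0\to(\Sym^{a-1}V)(\eps_3)\to\Sym^aV\to\Sym^aE\to0$ shows that this is built from at most two objects treated in Step 1.

\emph{Step 3: $R(M(\la))$.}
By \eqref{seq2}, we can translate $\la$ by $\pm p\theta$ at the cost of two objects $\St\otimes R(\kappa)$. After $O(N/p)$ such moves, we have $p-1\le\la_1-\la_2\le2p-2$. Then $R(M(\la))$ is built from the $p$ objects $R(M_\al(\la-b\beta))$ with $0\le b<p$, and Step 2 applies to each.

\emph{Step 4: $R(M_\al(\la))$ and $R(M_\beta(\la))$.}
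Tensor the sequence \eqref{seq1} for $\gamma=\beta$ with a twist of $M_\al$. This shows that, in $R(M_\al(\la))$, we can translate $\la$ by $\pm p\beta$ at the cost of two objects treated in Step 3. After $O(N/p)$ moves, we reach the range of Step 2. For $M_\beta$, twist by $\sigma$.

\emph{Step 5: $R(\la)$.}
By \eqref{seq1}, we can translate $\la$ by $\pm p\al$ or $\pm p\beta$ at the cost of two objects treated in Step 4. After $O(N/p)$ moves, we have $\|\la\|=O(p)$, and Lemma~\ref{small}(2) applies.

Finally, let $L$ be irreducible with $\|L\|\le N$. Then $L\cong R(L|_B)$ is built from $\dim L\le N^{O(1)}$ objects $R(\la)$ with $\|\la\|\le N$.
\end{proof}

\begin{Theorem}\label{upper}
If $n\ge p$ and $\|\la\|\le n$, then $\dim T(\la)\le g(L(\la))\le n^{O(\log_pn)}$.
\end{Theorem}

\begin{proof}
The first inequality holds because $T(\la)$ occurs in $\C(L(\la))$. By Proposition~\ref{rec}, there is an absolute constant $c\ge2$ such that
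\[
1+\Gamma(N,m)\le N^c\big(1+\Gamma(cN,m^-)\big)\qquad\text{whenever }N\ge\max(m,p).
\]
We have $m^-\le m/p$, and $m^-<0$ if $m<p$. Also $\Gamma(N,m)=0$ for $m<0$. So, starting from $(N,m)=(n,n)$, the recursion ends after at most $\log_pn+1$ steps. Throughout, $N\le c^{\log_pn+1}n\le n^{O(1)}$. Hence $g(L(\la))\le\Gamma(n,n)\le n^{O(\log_pn)}$.
\end{proof}

\section{The lower bound}

\subsection{Maps into $Z(y)$}
The module $L(\delta_1)=\Sym^{p-1}V^*\otimes\det^{-1}$ is irreducible, restricted and tilting. For a dominant weight $\nu$, set
\[
Y(\nu):=L(\delta_1)\otimes\Delta(\nu)^{[1]}.
\]
This module has residue $\{0,0,1\}$. It is generated by its highest weight vector, so it is a quotient of $\Delta(\delta_1+p\nu)$.

\begin{Lemma}\label{maps}
For all $y\in\Z^3$ and $s\in\Z$, we have
\[
\Hom_\D(Y(\nu),Z(y)[s])\cong\bigoplus_{i\ge0}\Ext_B^{s-2i}\big(\Delta(\nu),F_{y+\eps_2+(i-1)\theta}\big).
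\]
Moreover, composition with $z$ is injective on this space.
\end{Lemma}

\begin{proof}
Let $\la:=py-2\eps_1$. By Frobenius reciprocity, the left hand side is $\Ext_B^s(Y(\nu),M(\la))$. Splicing twists of \eqref{seq2} gives a resolution $I_y$ of $M(\la)$ by $B$-modules that are injective over $B_1$, with
\[
I_y^{2i}=A(\la+(p-1)\theta+ip\theta),\qquad I_y^{2i+1}=A(\la+(i+1)p\theta)\qquad(i\ge0).
\]
The socles of these two modules have weights
\[
p(y+(i-1)\theta)+(-1,0,-1)\qquad\text{and}\qquad p(y+(i-1)\theta)+(0,0,-2).
\]
If $I$ is a twist of $A$ with socle of weight $\kappa$, then $\Hom_{B_1}(L(\delta_1),I)$ has the weights $\kappa-\eta$, where $\eta$ runs over the weights of $L(\delta_1)$ congruent to $\kappa$ modulo $p$.

The weights of $L(\delta_1)$ are the $-(1+a,1+b,1+c)$ with $a,b,c\ge0$ and $a+b+c=p-1$, each with multiplicity one. Only $(-1,-p,-1)$ is congruent to $(-1,0,-1)$, and none is congruent to $(0,0,-2)$. So the complex $\Hom_{B_1}(L(\delta_1),I_y)$ of $B/B_1$-modules is zero in odd degrees. In degree $2i$, it is the character $p(y+\eps_2+(i-1)\theta)$. This gives the formula.

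The morphism $z$ is represented by the inclusion of $I_y$ as the part of $I_{y-\theta}[2]$ in non-negative degrees. After applying $\Hom_{B_1}(L(\delta_1),-)$, all differentials vanish, so this inclusion splits.
\end{proof}

\begin{Proposition}\label{mult}
We have $(T_y:\nabla(\delta_1+p\nu))\ge\dim\Hom_\D(Y(\nu),Z(y)[s(y)])$.
\end{Proposition}

\begin{proof}
Write $Y:=Y(\nu)$, $s:=s(y)$, $\C:=\C(Z(y))$ and $\C^s=T_y\oplus Q$. Consider the deep subcomplex $K$ of $\C$ and the corresponding quotient $K'$, given by
\[
K:=(Q\to\C^{s+1}\to\cdots),\qquad K':=(\cdots\to\C^{s-1}\to T_y).
\]
By Proposition~\ref{Z}(2), every map $Y\to\C[s]$ that factors through $K[s]$ is killed by a power of $z$. So it is zero by Lemma~\ref{maps}. Hence $\Hom_\D(Y,\C[s])$ embeds in $\Hom_\D(Y,K'[s])$.

For a tilting module $T$ and $i>0$, we have
\[
\Ext_G^i(Y,\St\otimes T)\cong\Ext^i_G(\St^*\otimes\Delta(\nu)^{[1]},L(\delta_1)^*\otimes T)=0,
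\]
because the first argument on the right is a Weyl module by \eqref{ah} and the second is tilting. So $Y$ has no higher extensions with the deep modules $\C^i$ for $i<s$. It follows that $\Hom_\D(Y,K'[s])$ is a quotient of $\Hom_G(Y,T_y)$. The latter embeds in $\Hom_G(\Delta(\delta_1+p\nu),T_y)$, whose dimension is the stated multiplicity.
\end{proof}

\subsection{Comparison with the additive group}

\begin{Theorem}\label{Ga}
Let $0\le s\le w$ be integers, and put $y:=(w-s+1,-w-1,w-1)$ and $\nu:=(w-s,0,0)$. Then
\[
(T_y:\nabla(\delta_1+p\nu))\ge\dim H^s(\Ga,F)_w,
\]
where the subscript denotes the component of weight $w$.
\end{Theorem}

\begin{proof}
We have $s(y)=s$ and $y+\eps_2-\theta=\nu-w\beta$. By Proposition~\ref{mult} and the term $i=0$ in Lemma~\ref{maps}, the multiplicity is at least $\dim\Ext_B^s(\Delta(\nu),F_{\nu-w\beta})$.

For any weight $\eta$, we have
\[
\Ext_B^*(F_\eta,F_{\nu-w\beta})\cong H^*(U,F)_{\eta-\nu+w\beta},
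\]
and this vanishes if $\eta_1<\nu_1$. Every weight of $\Delta(\nu)$ other than $\nu$ has $\eta_1<\nu_1$. So the space in question is $H^s(U,F)_{w\beta}$.

The weights of the higher cohomology of the normal subgroup $U_\al U_\theta$ all have positive $\al$-coefficient. Hence $H^s(U,F)_{w\beta}\cong H^s(U_\beta,F)_{w\beta}\cong H^s(\Ga,F)_w$.
\end{proof}

\begin{Corollary}\label{lower}
For each $r\ge1$, there is a shallow weight $\mu$ with $\|\mu\|\le4rp^{r+1}$ and $\dim T(\mu)\ge p^{r^2/2-O(r)}$.
\end{Corollary}

\begin{proof}
For every $p$, the ring $H^*(\Ga,F)$ contains a polynomial algebra on classes $x_i$ $(i\ge1)$ of degree $2$ and weight $p^i$. There are $p^{r(r-1)/2}$ monomials $x_1^{a_1}\cdots x_r^{a_r}$ with $0\le a_i<p^{r-i}$. Their degrees $s$ and weights $w$ satisfy $s\le w<rp^r$. So for one such pair $(s,w)$, we have
\[
\dim H^s(\Ga,F)_w\ge p^{r(r-1)/2}/(rp^r)^2=p^{r^2/2-O(r)}.
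\]
Take $y$ as in Theorem~\ref{Ga}. Then $\|y\|\le2w+2\le2rp^r$, so $\|T_y\|\le4rp^{r+1}$. By Proposition~\ref{Z}(4), $T_y$ has at most $p^{O(r)}$ indecomposable summands. The largest of them has the required dimension.
\end{proof}

\section{Decomposition numbers}

\subsection{The growth theorem}
We label Specht modules $S^\mu$ and irreducible modules $D^\la$ as in \cite{Ja}. A \emph{three-row partition} means a partition with at most three non-zero parts, which we also view as a dominant weight for $G$. If $\mu$ is a three-row partition and $D^\la$ is a composition factor of $S^\mu$, then $\la\unrhd\mu$, so $\la$ is a three-row partition too. For three-row partitions $\la,\mu$ of $n$ with $\la$ $p$-regular, Schur--Weyl duality \cite{D,E} gives
\begin{equation}\label{sw}
[S^\mu:D^\la]=(T(\la):\nabla(\mu)).
\end{equation}

\begin{Theorem}\label{main}
There is an absolute constant $c$ such that, for every prime $p$ and every $n\ge p^2$,
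\[
n^{\frac12\ell-c\log\ell}\le d_p(n)\le n^{c\ell},\qquad\text{where }\ell:=\log_pn.
\]
\end{Theorem}

\begin{proof}
The upper bound follows from \eqref{sw} and Theorem~\ref{upper}.

For the lower bound, let $r\ge1$ be maximal with $12rp^{r+2}\le n$, so that $r\ge\ell-O(\log\ell)$. If there is no such $r$, then $\ell=O(1)$, and the bound is trivial for large enough $c$. Take $\mu$ as in Corollary~\ref{lower}, twisted by a power of $\det$ so that $\mu_3=0$. Then $|\mu|\le8rp^{r+1}$. We can therefore choose $\la^0\in\{(0,0,0),(1,0,0),(1,1,0)\}$ and $j\ge0$ so that
\[
\la:=(p-1)\rho+\la^0+p\mu+(j,j,j)
\]
is a partition of $n$. Its parts are distinct, so it is $p$-regular. By \eqref{donkin},
\[
\dim T(\la)\ge\dim T(\mu)\ge p^{\ell^2/2-O(\ell\log\ell)}.
\]
On the other hand, there are $n^{O(1)}$ three-row partitions of $n$, and the corresponding induced modules have dimension $n^{O(1)}$. So \eqref{sw} gives $\dim T(\la)\le n^{O(1)}d_p(n)$.
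\end{proof}

The superpolynomial growth is already visible in the column of the trivial module.

\begin{Corollary}
Let $n\ge p^2$ and $\ell:=\log_pn$. Every three-row Specht module for $\Sigma_n$ has composition length at most $n^{O(\ell)}$. For some $m\le n$, the trivial module has multiplicity at least $n^{\ell/2-O(\log\ell)}$ in some three-row Specht module for $\Sigma_m$.
\end{Corollary}

\begin{proof}
The first statement is immediate. For the second, take $\mu$ as in the last proof. Twisting by $\sigma$ if necessary, we may assume that $\mu_2-\mu_3<p-1$. Put $m:=\mu_1-\mu_2$. Then $T(\mu)$ is a summand of $T(m\eps_1)\otimes T(\mu-m\eps_1)$, and the second factor has dimension $p^{O(1)}$. Now apply \eqref{sw} with $\la=(m)$.
\end{proof}

\subsection{An algorithm}

\begin{Corollary}
For $n\ge p$, all the decomposition numbers $[S^\mu:D^\la]$ and dimensions $\dim D^\la$ for three-row partitions of $n$ can be computed deterministically in time $n^{O(\log_pn)}$.
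\end{Corollary}

\begin{proof}
The modules $T(\la)$ are defined over $\mathbb F_p$. We record each one by its weight grading and the matrices of the divided powers of the Chevalley generators. We construct them for all three-row partitions of size at most $n$, by induction on the size.

If the last column of $\la$ has length $i$, and $\la'$ is obtained by removing that column, then $T(\la)$ is the unique indecomposable summand of $T(\la')\otimes\bigwedge^iV$ in which the weight $\la$ occurs. A module over $\mathbb F_p$ given by matrices can be decomposed into indecomposables deterministically, in time polynomial in $p$ and the size of the input \cite{CIK}. By Theorem~\ref{upper}, all these modules have dimension $n^{O(\log_pn)}$.

Their characters give the decomposition numbers by \eqref{sw}. The dimensions of the $D^\la$ then follow from those of the Specht modules by unitriangularity.
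\end{proof}

\subsection{Adjustment matrices}
Let $d^0_{\mu,\nu}$ denote the decomposition numbers of the Iwahori--Hecke algebra at a complex primitive $p$th root of unity. There are non-negative integers $a_{\nu,\la}$ such that
\begin{equation}\label{adj}
[S^\mu:D^\la]=\sum_{\la\unrhd\nu\unrhd\mu}d^0_{\mu,\nu}\,a_{\nu,\la}.
\end{equation}
Up to transposing the labels, these are the values at $q=1$ of the entries of the graded adjustment matrix of \cite[\S5.6]{BK}.

\begin{Corollary}
The maximum of $a_{\nu,\la}$ over three-row $p$-regular partitions $\nu,\la$ of $n$ also satisfies the bounds of Theorem~\ref{main}, possibly with a larger constant $c$.
\end{Corollary}

\begin{proof}
Taking $\mu=\nu$ in \eqref{adj} gives $a_{\nu,\la}\le d_p(n)$.

For three-row partitions, $d^0_{\mu,\nu}$ is the value at $1$ of a parabolic Kazhdan--Lusztig polynomial of type $\widetilde A_2$, for elements of length $O(n)$ \cite{Ar,GW}. It is thus an alternating sum of six values of ordinary Kazhdan--Lusztig polynomials of that type. The explicit formulas of \cite{LP} show that these values are $n^{O(1)}$. Hence \eqref{adj} gives $d_p(n)\le n^{O(1)}\max a_{\nu,\la}$.
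\end{proof}

\end{document}
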